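# The sharp Sobolev exponent for flows of vector fields with exponentially integrable gradient

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $b$ be a time-dependent vector field in $\mathbb R^n$ such that $e^{\beta\|Db\|}$ is locally integrable. We determine exactly how long its flow stays in $W^{1,p}_{\rm loc}$, for every $n\ge1$ and $p\ge1$. It does so up to and including the time $\beta\int_0^{1/p}(1+(n-2)u)^{-1}du$. In each dimension, a single vector field shows that this is optimal for all $p$ and all initial times. We also obtain the sharp Sobolev regularity of transported functions. Below exponential integrability, we prove well-posedness and Lusin's condition (N) under a necessary and sufficient Osgood condition. These results strengthen the main theorems of Ambrosio, Nicolussi Golo and Serra Cassano and answer one of their questions.

## 1. Introduction

Let $I$ be a compact interval and $\Omega\subset\mathbb R^n$ an open set. We always assume that $b\in L^1(I;W^{1,1}(U;\mathbb R^n))$ for every open $U\Subset\Omega$. Matrices carry the operator norm, $Db$ is the spatial derivative, and $Sb=\frac12(Db+Db^{\mathsf T})$. Thus $\|Sb\|\le\|Db\|$.

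We call $b$ *well-posed* if it has a representative, continuous in $x$, for which every Cauchy problem $\dot y=b(t,y)$, $y(s)=x$, has a unique local solution. We then write $X_{t,s}(x)=y(t)$, and we denote by $\Omega_{t,s}$ the set of $x$ whose trajectory exists in $\Omega$ from time $s$ to time $t$.

### 1.1. Known results

**Bounded divergence.** For exponentially integrable $Db$, Clop and Jylhä [CJ] proved Sobolev regularity of the flow for small times. Bruè and Nguyen [BN] worked on the torus, assuming $\sup_t\int e^{\beta\|Db\|}dx<\infty$ and $\operatorname{div}b\in L^\infty$. They proved that $X_{t,0}\in W^{1,\beta/(Ct)}$ for $0<t<\beta/C$, and that transport maps $W^{1,q}$ into $W^{1,p}$ for $t<(1/p-1/q)\beta/C$. Here $C$ is an unspecified dimensional constant. Their examples show that $W^{1,1}$ regularity can be lost after a time of order $\beta$.

**No assumption on the divergence.** The best results I know are those of Ambrosio, Nicolussi Golo and Serra Cassano [ANS]. If $b$ is bounded and compactly supported, and $e^{\beta\|Db\|}$ is integrable on bounded sets, they prove that $X_{t,s}\in W^{1,p}_{\rm loc}$ provided that
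$$p>n\qquad\text{and}\qquad |I|\le\beta\,\frac{p-n}{p^2}. \tag{1}$$
In particular, $|I|\le\beta/(4n)$. On a general bounded domain they also need $p>2n$ and integrability against the weight $\operatorname{dist}(x,\partial\Omega)^{-n/(p-n)}$, and they obtain $W^{1,p}$ regularity for almost every $s$. Their one-dimensional example $b(x)=x\log(e/x)$ shows that (1) is not necessary.

**Below exponential integrability.** In [ANS], $b$ is shown to be well-posed if $\Theta(c\|Db\|)$ is locally integrable, where the positive nondecreasing function $\Theta$ satisfies:

- (I) $\Theta^{1/m}$ is convex for some $m>n$ (for $n=1$, take $m=1$);
- (II) for large arguments, $\Theta$ is strictly increasing and $\Theta(\sigma_1)\Theta(\sigma_2)\le\Theta(C\sigma_1\sigma_2)$;
- (III) $\displaystyle\int_1^\infty\frac{\Theta'(\sigma)}{\sigma\Theta(\sigma)}\,d\sigma=\infty$.

Lusin's condition (N), and absolute continuity of the flow for $n=1$, are obtained there for $\Theta(\sigma)=\exp(\sigma/\log\sigma)$, using [CJMO]. The authors ask whether absolute continuity extends to the higher orders $\exp(\sigma/(\log\sigma\,\log\log\sigma\cdots))$.

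### 1.2. New results

For $\nu\ge-1$ and $1\le p\le\infty$ put
$$\tau_\nu(p)=\int_0^{1/p}\frac{du}{1+\nu u}.$$

**Theorem 1 (regularity).** *Let $\beta>0$ and $\nu=n-2$. Suppose that $e^{\beta\|Sb\|}\in L^1(I\times U)$ for every $U\Subset\Omega$. Then $b$ is well-posed, and the following hold for $s\ne t$ in $I$ and $1\le p<q\le\infty$.*

*(a) If $|t-s|\le\beta\tau_\nu(p)$, then $X_{t,s}\in W^{1,p}_{\rm loc}(\Omega_{t,s})$.*

*(b) If $|t-s|\le\beta(\tau_\nu(p)-\tau_\nu(q))$, then $f\circ X_{t,s}\in W^{1,p}_{\rm loc}(\Omega_{t,s})$ for every scalar or vector valued $f\in W^{1,q}_{\rm loc}(\Omega_{s,t})$.*

*(c) If $|t-s|=\beta(\tau_\nu(p)-\tau_\nu(q))$, then for every such $f$ and every open $E\subset\Omega_{t,s}$,*
$$\|D(f\circ X_{t,s})\|_{L^p(E)}\le\|Df\|_{L^q(X_{t,s}(E))}\left(\int k(r)\int_{X_{r,s}(E)}e^{\beta\|Sb(r,y)\|}\,dy\,dr\right)^{\frac1p-\frac1q}. \tag{2}$$
*Here $k$ is the probability density proportional to $e^{-\nu|r-s|/\beta}$ on the interval between $s$ and $t$.*

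*If $\operatorname{div}b\in L^1(I;L^\infty(\Omega))$, the same statements also hold with $\nu=0$, with the extra factor $\exp\int_I\|\operatorname{div}b\|_\infty\,dr$ on the right of (2).*

With $T=|t-s|$, part (a) reads as follows.

| dimension | Sobolev exponent of $X_{t,s}$ | valid for |
|---|---|---|
| $n=1$ | $1/(1-e^{-T/\beta})$ | all $T$ |
| $n=2$ | $\beta/T$ | $T\le\beta$ |
| $n\ge3$ | $(n-2)/(e^{(n-2)T/\beta}-1)$ | $T\le\beta\frac{\log(n-1)}{n-2}$ |

This improves (1) for every $p>n$, because
$$\tau_{n-2}(p)\ge\frac1p-\frac{n-2}{2p^2}>\frac{p-n}{p^2},$$
and it also covers $1\le p\le n$. Part (b) gives the regularity of the Lagrangian solution $f\circ X_{0,t}$ of the transport equation with initial datum $f$.

No boundary weight is needed for global estimates. Suppose that $e^{\beta\|Sb\|}\in L^1(I\times\Omega)$ and $|t-s|\le\beta\tau_{n-2}(p)<\infty$. Continue $b$ by zero beyond time $t$ and apply (2) with $f=\mathrm{id}$ and $q=\infty$. This gives
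$$\int_{\Omega_{t,s}}\|DX_{t,s}\|^p\le|\Omega|+C(n,p,\beta)\int_I\int_\Omega e^{\beta\|Sb\|}.$$

All the thresholds in Theorem 1 are optimal, even if the full gradient is controlled uniformly in time.

**Theorem 2 (optimality).** *Let $\beta>0$. Let either $n\ge1$ and $\nu=n-2$, or $n\ge2$ and $\nu=0$. There is a bounded continuous field $b:\mathbb R\times\mathbb R^n\to\mathbb R^n$, which vanishes for $|x|\ge1$, is smooth for $x\ne0$, and is divergence free if $\nu=0$, with $b(t,\cdot)\in W^{1,1}$ and*
$$\sup_t\int_{\mathbb R^n}\big(e^{\beta\|Db(t,x)\|}-1\big)\,dx\le1,$$
*such that the following hold for all $s,t\in\mathbb R$ and $1\le p<q\le\infty$.*

*(a) $X_{t,s}\in W^{1,p}_{\rm loc}$ if and only if $|t-s|\le\beta\tau_\nu(p)$. If $|t-s|>\beta\tau_\nu(1)$, then $X_{t,s}\notin BV_{\rm loc}$.*

*(b) Composition with $X_{t,s}$ maps $W^{1,q}_{\rm loc}$ into $W^{1,p}_{\rm loc}$ if and only if $|t-s|\le\beta(\tau_\nu(p)-\tau_\nu(q))$.*

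For $n=1$, the example of [ANS] already shows that the threshold in (a) cannot be increased. The fields in Theorem 2 depend on time, and I make no optimality claim for autonomous fields when $n\ge2$.

For the last result, call $\Theta:[0,\infty)\to(0,\infty)$ *admissible* if it is convex and nondecreasing, and $\Theta(\sigma)/\sigma^m$ is nondecreasing on $[\sigma_0,\infty)$ for some $\sigma_0>0$ and some $m>n$. If $n=1$ we also allow $m=1$.

Conditions (I) and (III) imply admissibility. Indeed, for the convex function $\Phi=\Theta^{1/m}$, the quantity $\sigma\Phi'-\Phi$ is nondecreasing. It must become positive, since otherwise $\Theta=O(\sigma^m)$, which contradicts (III).

**Theorem 3 (the Osgood range).** *Let $\Theta$ be admissible.*

*(a) Assume (III). Suppose that for each $U\Subset\Omega$ there is $c>0$ with $\Theta(c\|Sb\|)\in L^1(I\times U)$. Then $b$ is well-posed, and each $X_{t,s}:\Omega_{t,s}\to\Omega_{s,t}$ is a homeomorphism which, together with its inverse, maps null sets to null sets. If $n=1$, it is locally absolutely continuous.*

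*(b) If (III) fails, there is a bounded, compactly supported field, smooth in $x$ for each $t$, with $\sup_t\int(\Theta(\|Db\|)-\Theta(0))\,dx<\infty$, whose trajectories collapse a ball to a point in finite time.*

Thus (II) is superfluous, only the symmetric gradient matters, and (III) is necessary. The higher-order sub-exponential functions satisfy (I) and (III) by [ANS, §4.1], so the question on absolute continuity has a positive answer for every order.

**Methods and credit.** Applying Jensen's inequality in time along trajectories goes back to Cruzeiro [Cr] and is used in [BN, ANS]. The new point in Theorem 1 is to estimate stretching and compression together, through $\log\|DX\|-u(t)\log\det DX$ with a suitable function $u(t)$. Theorem 2 uses a Smale-type horseshoe whose stretching rate almost equals its Lipschitz constant. Gluing rescaled blocks with disjoint supports follows [ACM, BN]. In Theorem 3, the two-sided Osgood condition is as in [AB], and the volume estimate generalizes one in [CJMO].

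## 2. Proof of Theorem 3

An admissible $\Theta$ is strictly increasing and unbounded on $[\sigma_0,\infty)$. For $v>0$ define $\lambda(v)\ge\sigma_0$ and $G(v)$ by
$$\Theta(\lambda(v))=\max\{\Theta(\sigma_0),1/v\},\qquad G(v)=\int_v^1\frac{dz}{z\lambda(z)}.$$
The substitution $z=1/\Theta(\sigma)$ shows that (III) is equivalent to $G(0+)=\infty$. In that case $G$ is a decreasing homeomorphism of $(0,\infty)$ onto $\mathbb R$, and differentiating $G(v(t))$ gives Osgood's lemma:

> **(O)** Let $v\ge0$ be absolutely continuous on an interval, with $|v'|\le h\,v\lambda(v)$ a.e. on $\{v>0\}$ and $h\in L^1$. Then either $v\equiv0$, or $v>0$ everywhere and $|G(v(t))-G(v(s))|\le\|h\|_{L^1}$ for all $s,t$.

For $\lambda\ge\sigma_0$ and $\sigma\ge0$, admissibility gives $\sigma^m\le\lambda^m(1+\Theta(\sigma)/\Theta(\lambda))$. Let $g\ge0$ and $0<|A|<\infty$. Taking $\lambda=\lambda(|A|)$, we obtain
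$$\frac1{|A|}\int_Ag\le\Big(\frac1{|A|}\int_Ag^m\Big)^{1/m}\le\lambda(|A|)\Big(1+\int_A\Theta(g)\Big). \tag{3}$$

### 2.1. Well-posedness

Assume the hypotheses of (a). Fix $U\Subset\Omega$ and put $H(t)=\int_U\Theta(c\|Sb(t,\cdot)\|)$, so that $H\in L^1(I)$.

Let $B\Subset U$ be a ball of radius $r$, and let $W$ be the mean over $B$ of the antisymmetric part of $Db(t,\cdot)$. Korn's inequality states that
$$\|Db-W\|_{L^m(B)}\le C(n,m)\|Sb\|_{L^m(B)}.$$
By Morrey's inequality and (3), for a.e. $t$ the field has a continuous representative, which satisfies
$$|b(t,x)-b(t,y)-W(x-y)|\le C\,r\,\lambda(|B|)(1+H(t)),\qquad x,y\in\overline B. \tag{4}$$
Here $C=C(n,m,c)$. For $n=m=1$ we have $W=0$, and the fundamental theorem of calculus replaces Korn and Morrey.

It follows from (4) that $b\in L^1(I;C(K))$ for every compact $K\subset\Omega$. Carathéodory's theorem then gives local existence of trajectories.

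Since $\langle W\xi,\xi\rangle=0$, applying (4) to $B=B(x,|x-y|)$ gives
$$|\langle b(t,x)-b(t,y),x-y\rangle|\le C(1+H(t))\,|x-y|^2\,\lambda(|B_1||x-y|^n).$$
Suppose two trajectories $y_1,y_2$ meet at some time. Near that time, $v=|B_1||y_1-y_2|^n$ satisfies the hypothesis of (O), so it vanishes. This proves uniqueness in both time directions.

As usual, uniqueness and the Arzelà–Ascoli theorem imply that the flow has a relatively open domain and is continuous. Hence $X_{t,s}$ is a homeomorphism between open sets, with inverse $X_{s,t}$.

### 2.2. Approximation and condition (N)

Let $b_\varepsilon=b*\rho_\varepsilon$ be a standard mollification in space, and let $X^\varepsilon$ be its flow.

**Lemma 4.** *Assume the hypotheses of Theorem 3(a), and let $K\subset\Omega_{t,s}$ be compact. For small $\varepsilon$, $X^\varepsilon_{r,s}(x)$ is defined for $x\in K$ and $r$ between $s$ and $t$, and it converges uniformly to $X_{r,s}(x)$. There is a nondecreasing function $\eta$, independent of $\varepsilon$ and $r$, with $\eta(0+)=0$ and*
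$$|X^\varepsilon_{r,s}(A)|\le\eta(|A|)\qquad\text{for all Borel }A\subset K.$$

*Proof.* The trajectories from $K$ fill a compact set $\Gamma$. Choose open sets with $\Gamma\subset U'\Subset U\Subset\Omega$, and define $H$ using $U$.

We have $b_\varepsilon\to b$ in $L^1(I;C(\overline{U'}))$, with a common integrable majorant. Take trajectories of $b_{\varepsilon_j}$, with $\varepsilon_j\to0$, starting in $K$ and stopped if they reach $\partial U'$. A subsequence converges uniformly, and up to the limiting stopping time the limit is a trajectory of $b$. By uniqueness it lies in $\Gamma$. Hence no stopping occurs for small $\varepsilon$, and the convergence is uniform.

Let $|A|>0$ and $v(r)=|X^\varepsilon_{r,s}(A)|$. Jensen's inequality gives $\int_{U'}\Theta(c\|Sb_\varepsilon\|)\le H(r)$. By Liouville's formula and (3),
$$|v'(r)|\le n\int_{X^\varepsilon_{r,s}(A)}\|Sb_\varepsilon\|\le\frac nc(1+H(r))\,v\lambda(v).$$
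By (O), we may take $\eta(v)=G^{-1}\big(G(v)-\frac nc\int_I(1+H)\big)$ and $\eta(0)=0$. ∎

Let $N\subset\Omega_{t,s}$ be a compact null set. Fix a compact neighbourhood $K\subset\Omega_{t,s}$ of $N$, and let $O$ be open with $N\subset O\subset K$. By Lemma 4, $X^\varepsilon_{s,t}\to X_{s,t}$ uniformly on $X_{t,s}(N)$. Hence $X_{t,s}(N)\subset X^\varepsilon_{t,s}(O)$ for small $\varepsilon$, and so $|X_{t,s}(N)|\le\eta(|O|)$. Letting $|O|\to0$ gives $|X_{t,s}(N)|=0$.

Since $X_{t,s}$ is a homeomorphism, inner regularity extends this to all null sets. The same argument applies to $X_{s,t}$. Finally, a continuous monotone function with property (N) is locally absolutely continuous. This proves (a).

### 2.3. Necessity of (III)

Choose a smooth $h$ on $[0,\infty)$ with $h(r)=r$ on $[0,1]$, $|h'|\le1$, and $h=0$ on $[5/2,\infty)$. The field $w(x)=h(|x|)x/|x|$ satisfies
$$w\in C_c^\infty(B_3),\qquad w(x)=x\ \text{ on }B_1,\qquad\|Dw\|\le1. \tag{5}$$

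If (III) fails, the solution of $v'=-nv\lambda(v)$, $v(0)=1$, reaches $0$ at a finite time $T$. Put $R=v^{1/n}$, so that $R'=-\lambda(v)R$. Define
$$b(t,x)=-\lambda(v(t))\,R(t)\,w(x/R(t))\quad\text{for }0\le t<T,$$
and $b=0$ at other times.

This field is bounded, because $\lambda(v)\le Cv^{-1/m}$ for $v\le1$. Moreover,
$$\int\big(\Theta(\|Db\|)-\Theta(0)\big)\,dx\le|B_3|\,v\,\Theta(\lambda(v))\le|B_3|(1+\Theta(\sigma_0)).$$
For each $x\in B_1$ the curve $R(t)x$ is a trajectory, and it reaches $0$ at time $T$. This proves (b). ∎

## 3. Proof of Theorem 1

Theorem 3(a) and Lemma 4 apply with $\Theta(\sigma)=e^\sigma$ and $c=\beta$.

Part (a) is the case $f=\mathrm{id}$, $q=\infty$ of (b). If the inequality in (b) is strict, we increase $p$ until equality holds. After translating and possibly reversing time, we may therefore assume
$$s=0,\qquad t=T=\beta(\tau_\nu(p)-\tau_\nu(q)).$$
Write $X_r=X_{r,0}$ and $\gamma=1/p-1/q$. Let $u$ solve
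$$\beta u'=-(1+\nu u),\qquad u(0)=1/p.$$
By the definition of $\tau_\nu$, the function $u$ decreases to $u(T)=1/q$. In particular $0\le u\le1$ on $[0,T]$. Also $-u'(r)=\beta^{-1}(1+\nu/p)e^{-\nu r/\beta}$ has integral $\gamma$ over $[0,T]$, so
$$-u'=\gamma k.$$

**Step 1: a pointwise inequality.** Suppose first that $b$ is smooth in space, as $b_\varepsilon$ is.

Let $M$ be a symmetric matrix and $e$ a unit vector, completed to an orthonormal basis $e,e_2,\dots,e_n$. For $0\le u\le1$,
$$\langle Me,e\rangle-u\operatorname{tr}M=(1-u)\langle Me,e\rangle-u\sum_{i\ge2}\langle Me_i,e_i\rangle\le(1+(n-2)u)\|M\|. \tag{6}$$

Fix a point $x$ and a unit vector $\xi_0$, and set
$$\xi(r)=DX_r(x)\xi_0,\qquad e=\xi/|\xi|,\qquad J_r=\det DX_r(x),\qquad M(r)=Sb(r,X_r(x)).$$
The variational equation gives $(\log|\xi|)'=\langle Me,e\rangle$ and $(\log J_r)'=\operatorname{tr}M$. The function $Z=\log|\xi|-u\log J_r$ vanishes at $r=0$. By (6),
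$$Z'\le(1+\nu u)\|M\|-u'\log J_r=\gamma k(r)\log\big(e^{\beta\|M\|}J_r\big).$$
Integrate over $[0,T]$, apply Jensen's inequality for the probability measure $k\,dr$, and take the supremum over $\xi_0$. This yields
$$\Big(\|DX_T(x)\|\,J_T(x)^{-1/q}\Big)^{1/\gamma}\le\int_0^Tk(r)\,e^{\beta\|Sb(r,X_r(x))\|}J_r(x)\,dr. \tag{7}$$

For smooth $f$ we have
$$\|D(f\circ X_T)\|\le\big(\|Df(X_T)\|\,J_T^{1/q}\big)\big(\|DX_T\|\,J_T^{-1/q}\big).$$
Hölder's inequality with $1/p=1/q+\gamma$, then (7), and the changes of variables $y=X_r(x)$ prove (2) in the smooth case, for every Borel set $E$.

For bounded divergence and $\nu=0$, replace (6) by
$$\langle Me,e\rangle-u\operatorname{tr}M\le\|M\|+\|\operatorname{div}b(r,\cdot)\|_\infty.$$
This produces the stated extra factor. Mollification does not increase that factor, so the remaining steps are unchanged.

**Step 2: general $b$ and $f\in C^\infty(\mathbb R^n)$.** Take open sets $U\Subset E\Subset\Omega_{T,0}$. The tube
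$$\mathcal E=\{(r,y):0\le r\le T,\ y\in X_r(E)\}$$
is relatively open and relatively compact in $[0,T]\times\Omega$. By Lemma 4, for small $\varepsilon$ we have $X_r^\varepsilon(\overline U)\subset X_r(E)$ for all $r\in[0,T]$.

Put $g=e^{\beta\|Sb\|}$ and $g_\varepsilon=g*\rho_\varepsilon$. Then $e^{\beta\|Sb_\varepsilon\|}\le g_\varepsilon$ by convexity, and $g_\varepsilon\to g$ in $L^1(\mathcal E)$. For Borel $A\subset U$, Step 1 gives
$$\|D(f\circ X_T^\varepsilon)\|_{L^p(A)}\le\|Df\|_{L^q(X_T(E))}\Big(\int_0^Tk(r)\int_{X_r^\varepsilon(A)}g_\varepsilon\,dy\,dr\Big)^\gamma. \tag{8}$$

The region of integration on the right has measure at most $T\eta(|A|)$. The functions $g_\varepsilon$ are equi-integrable and $k$ is bounded. Hence $D(f\circ X_T^\varepsilon)$ is bounded in $L^p(U)$ and equi-integrable. It is therefore weakly precompact in $L^p(U)$; for $p=1$ this is the Dunford–Pettis theorem.

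Since $f\circ X_T^\varepsilon\to f\circ X_T$ uniformly on $U$, we get $f\circ X_T\in W^{1,p}(U)$. Take $A=U$ in (8), use lower semicontinuity, and let $U\uparrow E$. This proves (2) for smooth $f$ and $E\Subset\Omega_{T,0}$.

**Step 3: general $f$.** Let $U\Subset E\Subset\Omega_{T,0}$, and let $f_j$ be mollifications of $f\mathbf 1_{X_T(E)}$. For large $j$,
$$\|Df_j\|_{L^q(X_T(U))}\le\|Df\|_{L^q(X_T(E))}.$$
Since $X_T^{-1}$ maps null sets to null sets, $f_j\circ X_T\to f\circ X_T$ a.e. in $U$.

If $q<\infty$, Step 2 applied to $f_i-f_j$ on $U$ shows that $D(f_j\circ X_T)$ is Cauchy in $L^p(U)$. Poincaré's inequality on balls and the a.e. convergence then give convergence in $W^{1,p}_{\rm loc}(U)$.

If $q=\infty$, then $f_j\circ X_T\to f\circ X_T$ uniformly on $U$. Moreover $\|D(f_j\circ X_T)\|\le C\|DX_T\|$, and the right side is in $L^p(U)$ by Step 2 with $f=\mathrm{id}$. So the gradients converge weakly in $L^p(U)$.

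In both cases the estimate passes to the limit. Letting $U\uparrow E$, and then exhausting an arbitrary open subset of $\Omega_{T,0}$, completes the proof. ∎

## 4. Proof of Theorem 2

Replacing $b$ by $\beta^{-1}b(t/\beta,x)$, we may assume $\beta=1$.

Equality holds in (6) for $M=\operatorname{diag}(1,-1,\dots,-1)$ and $e=e_1$. The aim is to realize this deformation for a long time, at almost full speed, on a set that is not too small.

We use the following *slowing-down* device. Let $v$ be a smooth field on $[0,T']\times\mathbb R^n$, compactly supported in space, and let $T>T'$. Choose $\zeta\in C_c^\infty((0,T))$ with $0\le\zeta\le1$ and $\int\zeta=T'$. Then $\zeta(t)\,v(\int_0^t\zeta,x)$ has the same final flow map as $v$ and vanishes near $t=0$ and $t=T$. Its size and spatial derivative are bounded by those of $v$ at the corresponding time.

### 4.1. A horseshoe with almost maximal stretching

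Let $n\ge2$, and write $x=(x_1,x_2,z)$ with $z\in\mathbb R^{n-2}$. Put $\mu=0$ if $\nu=0$, and $\mu=1$ if $\nu=n-2>0$. The matrices
$$\Lambda_\pm=\operatorname{diag}(\pm1,\mp1,-\mu,\dots,-\mu)$$
have norm $1$ and trace $-\nu$.

**Lemma 5.** *For every $\varepsilon\in(0,1)$ there are $a>0$, a time $T_0\le(1+\varepsilon)a$, a field $v\in C_c^\infty((0,T_0)\times B_1)$, and a finite union $V\subset B_1$ of disjoint open balls, with the following properties. We have $\|Dv\|\le1$, and $\operatorname{div}v=0$ if $\nu=0$. The time-$T_0$ map $F$ of $v$ satisfies*
$$DF=e^{a\Lambda_+}\ \text{ on }F^{-1}(V),\qquad|F^{-1}(V)|\ge e^{-\varepsilon a}|B_1|.$$

*Proof.* Let $\ell$ be a large integer, to be fixed below. Put $M=4\ell+1$, $N=\sqrt M$ and $Q=(-1,1)^n$.

*Two almost linear fields.* Fix a smooth $\psi:\mathbb R\to[0,1]$ equal to $1$ on $(-\infty,0]$ and to $0$ on $[1,\infty)$. For $\alpha\in(0,1)$ put
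$$\chi(x)=\psi\Big(\alpha\log\frac{|x|}{\sqrt n\,N}\Big).$$
Then $\chi\in C_c^\infty$, $\chi=1$ on $[-N,N]^n$, and $|x||\nabla\chi|+|x|^2\|D^2\chi\|\le C\alpha$. Define
$$w_\pm=\big(\pm\partial_2(\chi x_1x_2),\ \mp\partial_1(\chi x_1x_2),\ -\mu\chi z\big).$$
These fields equal $\Lambda_\pm x$ on $[-N,N]^n$ and are divergence free if $\mu=0$. Also $\|Dw_\pm-\chi\Lambda_\pm\|\le C\alpha$. Choose $\alpha$ so that $\|Dw_\pm\|\le1+\varepsilon/2$.

*Two rotation fields.* Let $\varrho(x_1,x_2)=\varphi(x_1^2+x_2^2)(-x_2,x_1,0)\in\mathbb R^n$, where $\varphi$ is smooth, equal to $1$ on $[0,2]$ and to $0$ on $[3,\infty)$. Let $\omega\in C_c^\infty(\mathbb R^{n-2})$ equal $1$ on $[-1,1]^{n-2}$; for $n=2$ take $\omega=1$. Put
$$R_1=\omega(z)\sum_{|i|\le\ell}N^{-1}\varrho(Nx_1-4i,Nx_2),\qquad R_2=-\omega(z)\varrho(x_1,x_2).$$
Both fields are divergence free. The summands of $R_1$ have disjoint supports, so $\|DR_1\|$ and $\|DR_2\|$ are bounded independently of $N$.

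*One cycle.* Let $\Phi$ be the map obtained by following, in this order, $w_+$ for time $\log N$, $R_1$ for time $\pi/2$, $w_-$ for time $\log N$, and $R_2$ for time $\pi/2$. Consider the disjoint slabs
$$Q_i=\{x\in Q:|Mx_1-4i|<1\},\qquad|i|\le\ell.$$
For $x\in Q_i$ put $y=Mx_1-4i\in(-1,1)$. The four moves act on the first two coordinates by
$$(x_1,x_2)\mapsto\frac{(4i+y,\ x_2)}N\mapsto\frac{(4i-x_2,\ y)}N\mapsto\Big(\frac{4i-x_2}M,\ y\Big)\mapsto\Big(y,\ \frac{x_2-4i}M\Big).$$
Since $|4i+y|<M$ and $|4i-x_2|<M$, these trajectories stay in the regions where the fields are exactly linear or exactly rigid rotations. Thus on $Q_i$,
$$\Phi(x)=\Big(Mx_1-4i,\ \frac{x_2-4i}M,\ M^{-\mu}z\Big)\in Q,\qquad D\Phi=e^{(\log M)\Lambda_+}.$$

Let $U_h$ be the open set of points $x$ such that $x,\Phi(x),\dots,\Phi^{h-1}(x)$ all lie in $\bigcup_iQ_i$. The first coordinate evolves on its own, and each of the $2\ell+1$ intervals of length $2/M$ is mapped affinely onto $(-1,1)$. Hence
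$$|U_h|=\Big(\frac{2\ell+1}M\Big)^h|Q|\ge2^{-h}|Q|,\qquad D(\Phi^h)=e^{h(\log M)\Lambda_+}\ \text{ on }U_h.$$

*Choice of parameters.* Divide each of the four fields by its Lipschitz bound, lengthen its time accordingly, and slow it down using one more unit of time. This realizes $\Phi$ by a smooth field with spatial Lipschitz constant at most $1$, in time at most $(1+\varepsilon/2)\log M+C(n)$. Fix $\ell$ so large that this time is at most $(1+\varepsilon)\log M$ and that $M^\varepsilon\ge4$.

The field is supported in some ball $B_R\supset Q$. Repeat it $h$ times and put $a=h\log M$. Since $R$ does not depend on $h$, for large $h$ we have
$$|U_h|\ge2^{-h}|Q|>4^{-h}|B_R|\ge e^{-\varepsilon a}|B_R|.$$

Rescale space so that $B_R$ becomes $B_1$. This preserves Lipschitz constants and derivatives of flow maps. We obtain $v$, $F$ and an open set $U\subset B_1$ with $|U|>e^{-\varepsilon a}|B_1|$, on which $DF=e^{a\Lambda_+}$.

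By Vitali's covering theorem, finitely many disjoint balls in $F(U)$ fill a fraction of its measure as close to $1$ as we wish. Since $\det DF$ is constant on $U$, their union can be taken as $V$. ∎

### 4.2. Accelerating on shrinking supports

**Proposition 6.** *Let $(n,\nu)$ be as in Theorem 2. Let $1\le p<\infty$, $T>\tau_\nu(p)$ and $\delta>0$. There is $b\in C_c^\infty((0,T)\times B_\delta)$, divergence free if $\nu=0$, with*
$$|b|\le\delta,\qquad\sup_t\int\big(e^{\|Db\|}-1\big)\,dx\le\delta,\qquad\int_{B_\delta}\|DX_{T,0}\|^p\ge\frac1\delta.$$

*Proof for $n\ge2$.* Choose $\kappa>1/p$ and then $\varepsilon\in(0,1)$ such that
$$(1+\varepsilon)\int_0^\kappa\frac{du}{1+\nu u}<T,\qquad(p-\varepsilon)\kappa>1. \tag{9}$$
Take $a,T_0,v,V,F$ from Lemma 5, and let $\theta=|V|/|B_1|$. Since $\det DF=e^{-\nu a}$ on $F^{-1}(V)\subset B_1$,
$$e^{-(\nu+\varepsilon)a}\le\theta\le e^{-\nu a}. \tag{10}$$

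Let $L$ be large, and let $V_0$ be the ball centred at $0$ of volume $\delta e^{-L}$. Define $V_{j+1}\subset V_j$ by replacing each ball $B(c,r)$ of $V_j$ by $c+rV$. Then $V_j$ is a finite union of disjoint balls, and $|V_j|=\theta^j|V_0|$.

Let $v_j$ equal $r\,v(t,(x-c)/r)$ in each ball $B(c,r)$ of $V_j$, and zero elsewhere. Then $\|Dv_j\|\le1$. The time-$T_0$ map $F_j$ of $v_j$ satisfies
$$F_j^{-1}(V_{j+1})\subset V_j,\qquad DF_j=e^{a\Lambda_+}\ \text{ on }F_j^{-1}(V_{j+1}). \tag{11}$$

Put $K=\lfloor\kappa L/a\rfloor$, $L_j=L+\nu aj$, $t_0=0$ and $t_{j+1}=t_j+T_0/L_j$. Define
$$b(t,x)=L_j\,v_j(L_j(t-t_j),x)\qquad\text{for }t_j\le t\le t_{j+1},\ 0\le j<K,$$
and $b=0$ at other times. This field is smooth, and it is divergence free if $\nu=0$. We check the required properties as $L\to\infty$.

*Time.* By convergence of Riemann sums and (9),
$$t_K=\frac{T_0}a\sum_{j<K}\frac{a/L}{1+\nu aj/L}\longrightarrow\frac{T_0}a\int_0^\kappa\frac{du}{1+\nu u}<T.$$

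*Size.* The radius $r_0$ of $V_0$ is $O(e^{-L/n})$, and $|v|\le1$. Hence $V_0\subset B_\delta$ and $|b|\le(1+\nu\kappa)Lr_0\le\delta$ for large $L$.

*Integrability.* For $t\in[t_j,t_{j+1}]$, the upper bound in (10) gives
$$\int\big(e^{\|Db\|}-1\big)\,dx\le e^{L_j}|V_j|=\delta\,(e^{\nu a}\theta)^j\le\delta.$$

*Stretching.* The final map is $Y=F_{K-1}\circ\dots\circ F_0$. Backward induction using (11) shows that $DY=e^{Ka\Lambda_+}$ on $Y^{-1}(V_K)$. By (10), this set has measure
$$e^{\nu aK}\theta^K|V_0|\ge\delta e^{-\varepsilon aK-L}.$$
Since $\|e^{Ka\Lambda_+}\|=e^{Ka}$ and $aK/L\to\kappa$, condition (9) gives
$$\int_{B_\delta}\|DY\|^p\ge\delta\exp\big((p-\varepsilon)aK-L\big)\longrightarrow\infty.$$

*Proof for $n=1$.* Here $\tau_{-1}(p)=-\log(1-1/p)$, so we can choose $T'<T$ with $p(1-e^{-T'})>1$. With $w$ as in (5), put
$$\sigma(t)=Le^{-t},\qquad R(t)=\tfrac\delta6e^{-\sigma(t)},\qquad b(t,x)=\sigma(t)R(t)\,w(x/R(t)),\qquad0\le t\le T'.$$
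This field is supported in $|x|\le\delta/2$. It satisfies $|b|\le3\sigma R\le\delta$ and $\int(e^{|\partial_xb|}-1)\le6Re^\sigma=\delta$.

Since $R'=\sigma R$, the flow on $(-R(0),R(0))$ is multiplication by $R(t)/R(0)$. Therefore
$$\int_{B_\delta}|\partial_xX_{T',0}|^p\ge\tfrac\delta3\exp\big(L\,[p(1-e^{-T'})-1]\big)\longrightarrow\infty\quad\text{as }L\to\infty.$$
Slowing the field down to the interval $(0,T)$ finishes the proof. ∎

### 4.3. One field for all times and exponents

Enumerate the triples $(s_i,t_i,p_i)\in\mathbb Q^3$, $i\ge1$, with $p_i\ge1$ and $|t_i-s_i|>\tau_\nu(p_i)$. Put $\delta_i=2^{-i-2}$ and $c_i=2^{-i}e_1$. The balls $B^i=B(c_i,\delta_i)$ are disjoint, lie in $B_1$, and accumulate only at $0$.

Let $\tilde b_i$ be given by Proposition 6 for the parameters $p_i$, $|t_i-s_i|$ and $\delta_i$, extended by zero. With $\epsilon_i=\operatorname{sign}(t_i-s_i)$, set
$$b_i(t,x)=\epsilon_i\,\tilde b_i\big(\epsilon_i(t-s_i),\,x-c_i\big),\qquad b=\sum_ib_i.$$
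The series converges uniformly. For each $t$ it also converges in $W^{1,1}$, because $\int\|Db_i\|\le\delta_i$. The supports are disjoint, so $b$ is smooth for $x\ne0$ and
$$\int(e^{\|Db\|}-1)\,dx\le\sum_i\delta_i\le1.$$
If $\nu=0$, then $b$ is divergence free. Theorem 1 now gives well-posedness and both "if" statements. Each $B^i$ is invariant, and on it the flow of $b$ is that of $b_i$.

**Part (a).** Suppose $|t-s|>\tau_\nu(p)$. There are infinitely many $i$ such that $p_i\le p$, both $s_i$ and $t_i$ lie between $s$ and $t$, and $\epsilon_i=\operatorname{sign}(t-s)$.

For each such $i$, the field $b_i$ vanishes outside the time interval between $s_i$ and $t_i$. Hence $X_{t,s}=X_{t_i,s_i}$ on $B^i$. This map is smooth there, and
$$\int_{B^i}\big(1+\|DX_{t,s}\|^p\big)\ge\int_{B^i}\|DX_{t_i,s_i}\|^{p_i}\ge\frac1{\delta_i}.$$
So $X_{t,s}\notin W^{1,p}(B_1)$. For $p=1$ the same bound shows that $X_{t,s}\notin BV(B_1)$.

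**Part (b).** Suppose $|t-s|>\tau_\nu(p)-\tau_\nu(q)$. Since $q>1$, the number $\tau_\nu(q)$ is finite. Put
$$t'=t+\operatorname{sign}(t-s)\,\tau_\nu(q),\qquad f=X_{t',t}.$$
If $q<\infty$, then $f\in W^{1,q}_{\rm loc}$ by the endpoint case of Theorem 1(a). If $q=\infty$, then $f$ is the identity.

On the other hand, $|t'-s|>\tau_\nu(p)$. By part (a), $f\circ X_{t,s}=X_{t',s}\notin W^{1,p}_{\rm loc}$. Some component of $f$ is therefore a scalar counterexample. ∎
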